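\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Loc}{\mathrm{Loc}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
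\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of the characterization of (FRS) morphisms]
{A short proof of the number theoretic characterization of (FRS) morphisms:
discriminants and $\ZZ/p^{k}\ZZ$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers, Glazer and Hendel proved that a morphism of smooth varieties is
flat with fibers of rational singularities, or (FRS), exactly when the
normalized number of $\ZZ/p^{k}\ZZ$-points on a fiber is bounded uniformly in
$p$, $k$ and the fiber, and that this number then varies with $k$ only by
$O(1/p)$. We give a short proof of their theorem, including its form for all
local fields of large residue characteristic. It uses no model theory, motivic
integration or jet schemes. It rests on one inequality, which compares a
Jacobian minor with the distances to the roots of iterated discriminants. We
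prove the inequality along complex curves by inversion of adjunction, and pass
to local fields by the Nullstellensatz.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\varphi:X\to Y$ be a morphism of smooth varieties over a number field.
Cluckers, Glazer and Hendel \cite{CGH23} characterized the (FRS) property of
$\varphi$ by uniform estimates for the size of its fibers over finite rings
(Theorem \ref{thm:A}). The purpose of this paper is to prove their theorem by
a direct geometric argument.

We bound the measure of the set where the Jacobian of $\varphi$ is small, at
every scale and uniformly over the base (Theorem \ref{thm:B}). Boundedness of
the point counts, the error term $O(1/p)$ and continuity of the pushforward
measure all follow from this bound. The bound itself is obtained by
integrating a pointwise inequality (Theorem \ref{thm:ineq}) one variable at a
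time.

\subsection{Counting points over $\ZZ/p^{k}\ZZ$: the absolute and relative cases}

\begin{defn}
A scheme $Z$ of finite type over a field of characteristic zero has
\emph{rational singularities} if it is reduced and
$\cO_{Z}=R\sigma_{*}\cO_{\widetilde{Z}}$ for one, and hence any, resolution
$\sigma:\widetilde{Z}\to Z$. Such a scheme is normal. Following \cite{AA16},
we call a morphism of smooth varieties \emph{(FRS)} when it is flat and all of
its fibers have rational singularities.
\end{defn}

Consider first a single $\ZZ$-scheme $Z$ of finite type, with $Z_{\QQ}$ a
local complete intersection of pure dimension $d$. By Aizenbud and Avni
\cite{AA18} and Glazer \cite{Gla19}, the numbers $p^{-kd}\#Z(\ZZ/p^{k}\ZZ)$
are bounded precisely when $Z_{\QQ}$ has rational singularities. Finer
estimates for a single scheme were recently obtained by Nguyen \cite{Ngu26}.
These works use Denef's formula on a resolution of singularities. In the
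relative case one asks for one bound that serves all fibers of a morphism.

\subsection{Main results}

\begin{theorem}[{\cite[Theorem A]{CGH23}; the general form is Theorem \ref{thm:general}}]
\label{thm:A}
Let $X$ and $Y$ be $\ZZ$-schemes of finite type whose generic fibers are
smooth and geometrically irreducible, let $\varphi:X\to Y$ be dominant, and
put $d=\dim X_{\QQ}-\dim Y_{\QQ}$. Let $p$ range over all primes, $k$ over
$\ZZ_{\geq1}$ and $y$ over $Y(\ZZ/p^{k}\ZZ)$, and write
$\bar{y}\in Y(\mathbb{F}_{p})$ for the reduction of $y$. The following
conditions are equivalent:
\begin{enumerate}
\item $\varphi_{\QQ}$ is (FRS).
\item For some constant $C_{1}$ and all $p,k,y$,
\[
p^{-kd}\,\#\varphi^{-1}(y)<C_{1}.
\]
\item For some constant $C_{2}$ and all $p,k,y$,
\[
\left|p^{-kd}\,\#\varphi^{-1}(y)-p^{-d}\,\#\varphi^{-1}(\bar{y})\right|<C_{2}p^{-1}.
\]
\item For some constant $C_{3}$ and all $p$, the pushforward of the canonical
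measure of $X(\ZZ_{p})$ has a continuous density $f_{p}$ relative to the
canonical measure of $Y(\ZZ_{p})$, with $\|f_{p}\|_{\infty}<C_{3}$.
\end{enumerate}
\end{theorem}

The canonical measures $\mu_{X},\mu_{Y}$ are recalled in Lemma
\ref{lem:measure}, and the notation for local fields is fixed in Subsection
\ref{subsec:conventions}. The \emph{Jacobian ideal} of $\varphi$ is the
Fitting ideal $\mathrm{Fitt}_{d}(\Omega_{X/Y})$. In \'etale coordinates it is
generated by the maximal minors of the Jacobian matrix. For $a\in X(\cO_{F})$,
let $\iota(a)\in\ZZ_{\geq0}\cup\{\infty\}$ be the valuation of this ideal
at $a$.

\begin{theorem}\label{thm:B}
Let $\varphi:X\to Y$ be a morphism of finite type $\cO_{K}$-schemes, with
$X_{K},Y_{K}$ smooth and geometrically irreducible and $\varphi_{K}$ (FRS).
There are $\varepsilon,C>0$ such that for every $F\in\Loc_{\gg}$, every compact
open $B\subseteq Y(\cO_{F})$ and every integer $e\geq0$,
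\[
\mu_{X}\{a\in X(\cO_{F}):\varphi(a)\in B,\ \iota(a)\geq e\}
\leq C\,q_{F}^{-\lceil\varepsilon e\rceil}\,\mu_{Y}(B).
\]
The same holds for each $F\in\Loc_{0}$, with $C$ depending on $F$.
\end{theorem}

The case $e=0$ bounds the density, the case $e=1$ gives the error term in
Item (3) of Theorem \ref{thm:A}, and letting $e\to\infty$ gives continuity.

\subsubsection{The main difficulty, and the earlier proof}

Fibers can be resolved simultaneously only over the strata of a stratification
of $Y$, and a $\ZZ_{p}$-point of $Y$ need not stay in one stratum. The proof in
\cite{CGH23} gets around this by model theory. It treats the point counts as
motivic functions, and proves an approximation theorem for suprema of such
functions by quantifier elimination, cell decomposition and definable
Lang--Weil estimates. It combines this with a transfer principle between
characteristics, Musta\c{t}\u{a}'s theorem on jet schemes, and the analytic
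criterion \cite[Theorem 3.4]{AA16}, which supplies the bound for each fixed
$p$. The refinement for families in \cite{Ngu23} builds on that proof, and we
know of no other.

None of these tools is used here. Apart from Hironaka's theorem, the one
substantial input to Theorem \ref{thm:B} is the textbook form of inversion of
adjunction over $\CC$ (Theorem \ref{thm:IoA}).

\subsubsection{Sketch of proof of Theorem \ref{thm:B}}

Complete $\varphi$ locally to a generically finite map
$\pi=(\varphi,z_{1},\dots,z_{d})$, with Jacobian $J$. Take an equation of a
hypersurface containing the branch locus of $\pi$, and form its successive
discriminants in $z_{d},z_{d-1},\dots$. Let $q_{F}^{-\delta_{i}}$ be the
distance from $z_{i}$ to the nearest root of the $i$-th of these polynomials,
and let $\delta=\sum\delta_{i}$. The key inequality is
$\delta\geq\val J+\iota/N$, for some fixed $N$.
\begin{enumerate}
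\item[(a)] A complex arc in $X$ can be moved along the fibers of $\varphi$
through a box with sides $t^{\delta_{1}},\dots,t^{\delta_{d}}$, without
changing $\val J$ (Lemma \ref{lem:thicken}).
\item[(b)] On this box the relative volume form $dz/J$ has order
$\delta-\val J$. By inversion of adjunction, that order is at least $\iota/N$
(Lemma \ref{lem:curves}).
\item[(c)] By the Nullstellensatz, the inequality on curves follows from a
single algebraic identity. So it holds over local fields as well (Theorem
\ref{thm:ineq}).
\item[(d)] The set of $z$ with $\delta\geq s$ has volume at most about
$q_{F}^{-\lceil s\rceil}$, because the number of roots is bounded (Lemma
\ref{lem:volume}). Changing variables by $\pi$ gives the theorem.
\end{enumerate}

\subsection{Further discussion}

Several of the ideas above have well-known sources. Step (a) is an instance of
the projection method of Jung \cite{Jun08} and Abhyankar \cite{Abh55}, which
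was applied to integrability questions over the reals in \cite{CGP13}.
Estimating an integral one variable at a time, in terms of nearby roots, is
the idea behind the cell decomposition of Cohen \cite{Coh69} and Denef
\cite{Den84} and the Archimedean estimates of Phong and Sturm \cite{PS00}.
Step (c) is modeled on the valuative criterion for integral dependence
\cite{LJT08}. Denef \cite{Den16} replaced model theory by geometry in the
Ax--Kochen--Er\v{s}ov theorem, using weak toroidalization, which we do not
need. Our contribution is Theorem \ref{thm:ineq} and its use for Theorem
\ref{thm:B}.

The converse direction (Proposition \ref{prop:converse}) is essentially due to
\cite{AA16} and \cite{Gla19}; we include a proof for completeness. The device
of separating off the points with singular reduction, and treating the others
by Hensel's lemma and Lang--Weil, is taken from \cite{CGH23}. That paper also
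contains results that we do not reprove, namely the approximation of suprema
and the estimates for $E$-smooth ($E\geq2$) and $\varepsilon$-jet flat
morphisms.

\subsection{Conventions}\label{subsec:conventions}

\begin{itemize}
\item $K$ is a number field, with a fixed embedding in $\CC$. We write
$n=\dim X_{K}$, $m=\dim Y_{K}$ and $d=n-m$.
\item $\Loc$ is the class of non-Archimedean local fields $F$ equipped with a
homomorphism $\cO_{K}\to F$, and $\Loc_{0}$ consists of those of
characteristic zero. A statement holds for $F\in\Loc_{\gg}$ if it holds for all
$F\in\Loc$, of either characteristic, whose residue characteristic exceeds a
bound depending only on the algebraic data.
\item $\cO_{F}$, $\fm_{F}$ and $k_{F}$ are the valuation ring, its maximal
ideal and the residue field, and $q_{F}=\#k_{F}$. The valuation $\val$ has
$\val(F^{\times})=\ZZ$ and is extended to $\overline{F}$. The Haar measure
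$\vol$ on $F^{l}$ gives $\cO_{F}^{l}$ mass $1$. On Laurent and Puiseux series,
$\val$ is the order in $t$.
\item $r_{k}$ is reduction modulo $\fm_{F}^{k}$. For a $K$-variety $U$ and
$F\in\Loc_{\gg}$, the set $U(\cO_{F})$ is defined by any model of $U$. Two
models agree after inverting an integer.
\end{itemize}

\section{Preliminaries}

\subsection{Differential forms and singularities}

\begin{thm}[{Kempf's criterion; see \cite[Section 5.1]{KM98}}]\label{thm:Kempf}
Let $Z$ be a reduced local complete intersection in characteristic zero, and
$\sigma:\widetilde{Z}\to Z$ a resolution. Then $Z$ has rational singularities
if and only if local generators of $\omega_{Z}$ pull back to regular forms on
$\widetilde{Z}$.
\end{thm}

Normality need not be assumed here. By Grauert--Riemenschneider vanishing the
condition on forms reads $R\sigma_{*}\omega_{\widetilde{Z}}=\omega_{Z}$, which
is Grothendieck dual to $\cO_{Z}=R\sigma_{*}\cO_{\widetilde{Z}}$. We also
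recall that a flat morphism of smooth varieties is (FRS) once its fibers over
closed points have rational singularities \cite[Th\'eor\`eme 4]{Elk78}.

Let $Z$ be a normal Gorenstein complex variety and $E$ an effective
$\QQ$-Cartier $\QQ$-divisor. On a log resolution write
$K_{\widetilde{Z}}+\widetilde{E}=\sigma^{*}(K_{Z}+E)$. The pair $(Z,E)$ is
\emph{klt} if all coefficients of $\widetilde{E}$ are $<1$, and \emph{log
canonical} if they are all $\leq1$.

\begin{thm}[{Inversion of adjunction; a case of \cite[Theorem 5.50]{KM98}}]\label{thm:IoA}
With $Z$ and $E$ as above, let $Z_{0}\subset Z$ be a normal irreducible Cartier
divisor not contained in the support of $E$. If $(Z_{0},E|_{Z_{0}})$ is klt,
then $(Z,Z_{0}+E)$ is log canonical in a neighborhood of $Z_{0}$.
\end{thm}

\subsection{Measures and point counts}

\begin{lem}[{cf.\ \cite[Section 3]{Ser81}, \cite{Oes82}}]\label{lem:measure}
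Let $F\in\Loc$, and let $V$ be an $\cO_{F}$-scheme of finite type with $V_{F}$
smooth of pure dimension $n$.
\begin{enumerate}
\item The compact manifold $V(\cO_{F})$ carries a unique measure $\mu_{V}$, the
\emph{canonical measure}, for which every non-empty fiber of $r_{k}$ has mass
$q_{F}^{-kn}$ when $k$ is large. Its density in any analytic chart is positive
and locally constant. If $V$ is smooth over $\cO_{F}$, then $r_{k}$ is onto,
the formula holds for all $k\geq1$, and $\mu_{V}=|dx|$ in \'etale coordinates
$x$ over $\cO_{F}$.
\item There is an integer $c\geq0$ such that, for large $k$, the reduction
modulo $\fm_{F}^{k}$ of every point of $V(\cO_{F}/\fm_{F}^{k+c})$ lifts to
$V(\cO_{F})$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $V=\{f_{1}=\dots=f_{r}=0\}\subseteq\Aff^{l}$. Near each of its
points, and after a change of coordinates in $\mathrm{GL}_{l}(\cO_{F})$, the
set $V(\cO_{F})$ is the graph of a $1$-Lipschitz analytic map on a ball in
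$F^{n}$. Transporting Haar measure to these graphs gives $\mu_{V}$, and the
assertions for smooth $V$ follow from Hensel's lemma.

For (2), it suffices to have
$\mathrm{dist}(b,V(\cO_{F}))\leq C\max_{j}|f_{j}(b)|$ for $b\in\cO_{F}^{l}$.
This holds near $V(\cO_{F})$ by the inverse function theorem, and elsewhere by
compactness. If $V(\cO_{F})$ is empty, then so is $V(\cO_{F}/\fm_{F}^{k})$ for
large $k$.
\end{proof}

For a scheme $Z$ of finite type over $\mathbb{F}_{q}$, let $C_{Z}$ count the
geometric components of maximal dimension that are defined over
$\mathbb{F}_{q}$, with $C_{\emptyset}=0$.

\begin{thm}[Lang--Weil \cite{LW54}]\label{thm:LW}
Fix a morphism of finite type $\ZZ$-schemes. As $Z$ ranges over its non-empty
fibers above points with values in finite fields $\mathbb{F}_{q}$, one has
$q^{-\dim Z}\#Z(\mathbb{F}_{q})=C_{Z}+O(q^{-1/2})$, with a uniform implied
constant.
\end{thm}

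\section{An inequality for the Jacobian}\label{sec:ineq}

In this section $X=\Spec A$ is an irreducible affine $K$-variety with \'etale
coordinates $x_{1},\dots,x_{n}\in A$, and
$\varphi=(y_{1},\dots,y_{m}):X\to\Aff_{K}^{m}$ is (FRS). Each set $I$ of $d$
indices defines a Jacobian minor $J_{I}\in A$ by $dy\wedge dx_{I}=J_{I}\,dx$.
Let $\cJ$ be the set of non-zero minors. For a point $a$ of $X$ with values in
a valued field, put
\[
\iota(a)=\min_{H\in\cJ}\val H(a).
\]

Fix $I$ with $J:=J_{I}\neq0$, write $z=(z_{1},\dots,z_{d})$ for $x_{I}$, and let
$\pi=(y,z):X\to\Aff_{K}^{n}$. This map has Jacobian $J$, so it is dominant and
generically finite. We regard the polynomial ring $K[y,z]$ as a subring of
$A$. Fix a finite set $G\supseteq\cJ$ of non-zero generators of the
$K$-algebra $A$. Choose non-zero polynomials $P_{i}\in K[y,z_{1},\dots,z_{i}]$,
for $0\leq i\leq d$, such that:
\begin{enumerate}
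\item[(P1)] $A[1/P_{d}]$ is finite over $K[y,z][1/P_{d}]$, and every element of
$G$ is a unit in it. Since $J\in G$, this extension is also \'etale.
\item[(P2)] For $i\geq1$, the polynomial $P_{i}$ has positive degree in $z_{i}$,
and its leading coefficient and discriminant with respect to $z_{i}$ divide a
power of $P_{i-1}$.
\end{enumerate}
Such polynomials exist. The ring $A\otimes_{K[y,z]}K(y,z)$ is a finite field
extension of $K(y,z)$, so (P1) holds for some polynomial $P$. For
$i=d,\dots,1$ in turn, let $P_{i}$ be the square-free part of $z_{i}P$, and
replace $P$ by the product of the leading coefficient and the discriminant of
$P_{i}$ in $z_{i}$. At the end put $P_{0}=P$.

\begin{defn}
Let $\Delta=P_{0}\cdots P_{d}$. For a point $(y,z)$ over a valued field with
$\Delta(y,z)\neq0$, set
\[
\delta_{i}(y,z)=\max\{\val(z_{i}-\alpha):P_{i}(y,z_{1},\dots,z_{i-1},\alpha)=0\},
\qquad\delta=\delta_{1}+\dots+\delta_{d},
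\]
where $\alpha$ runs over an algebraic closure. For a point $a$ of $X$ we
abbreviate $\delta(\pi(a))$ to $\delta(a)$.
\end{defn}

\begin{thm}\label{thm:ineq}
There is an integer $N\geq1$ such that
\begin{equation}\label{eq:ineq}
\delta(a)\geq\val J(a)+\frac{\iota(a)}{N}-c
\qquad\text{for all }a\in\Omega\text{ with }\Delta(a)\neq0,
\end{equation}
in each of the following two cases:
\begin{enumerate}
\item $F\in\Loc_{\gg}$, $\Omega=X(\cO_{F})$ and $c=0$.
\item $F\in\Loc_{0}$, $\Omega\subseteq X(F)$ is compact, and $c$ is a constant
depending on $\Omega$.
\end{enumerate}
\end{thm}

\begin{rem}
For example, let $y=x_{1}x_{2}+x_{3}^{N}$ with $N\geq2$, and $z=(x_{1},x_{2})$.
Then $J=Nx_{3}^{N-1}$, and one can take $P_{2}=z_{1}z_{2}(y-z_{1}z_{2})$,
$P_{1}=yz_{1}$ and $P_{0}=y$. This gives
$\delta=\max(\val(x_{1}x_{2}),N\val x_{3})$. On $\ZZ_{p}^{3}$ with $p\nmid N$
we have $\val J\leq(1-1/N)\delta$ and $\iota\leq\delta$, which yields
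\eqref{eq:ineq}.
\end{rem}

\subsection{The inequality along complex curves}

Let $\CC\{t,u\}$ be the ring of convergent power series in
$t,u_{1},\dots,u_{d}$. We write $f\sim f'$ if $f$ and $f'$ differ by a unit
factor of this ring. Put $S_{i}=\CC\{t,u_{1},\dots,u_{i}\}[1/t]$, so that
$S_{0}$ is the field of convergent Laurent series. We use two elementary facts.
\begin{enumerate}
\item[(U)] An element $f\in S_{i}$ is a unit if and only if $f\sim t^{s}$ for
some $s\in\ZZ$. In that case $s=\val(f|_{u=0})$.
\item[(L)] Let $S'$ be a finite \'etale $S_{i}$-algebra. Every homomorphism
$S'\to S_{0}$ that extends the map $f\mapsto f|_{u=0}$ on $S_{i}$ lifts to an
$S_{i}$-algebra homomorphism $S'\to S_{i}$.
\end{enumerate}
Fact (U) holds because $t$ is a prime element. For (L), note that $S'$ defines
a finite unramified covering of $\mathbb{D}^{*}\times\mathbb{D}^{i}$, for a
small disc $\mathbb{D}$. We are given a section over
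$\mathbb{D}^{*}\times\{0\}$. This is a deformation retract, so the section
extends. Its coordinates are holomorphic and integral over $S_{i}$. Hence they
become bounded near the origin after multiplication by a power of $t$, and
they lie in $S_{i}$ by Riemann's extension theorem.

Call an arc $\gamma\in X(\CC\{t\})$ with $\Delta(\gamma)\neq0$ \emph{split} if,
for each $i\geq1$, all roots of
$P_{i}(y(\gamma),z_{1}(\gamma),\dots,z_{i-1}(\gamma),\,\cdot\,)$ lie in $S_{0}$.

\begin{lem}\label{lem:thicken}
For every split arc $\gamma$ there is $\Gamma\in X(\CC\{t,u\})$ with
$\Gamma|_{u=0}=\gamma$ and
\[
y(\Gamma)=y(\gamma),\qquad
\det\Bigl(\frac{\partial z_{i}(\Gamma)}{\partial u_{j}}\Bigr)\sim t^{\delta(\gamma)},
\qquad H(\Gamma)\sim t^{\val H(\gamma)}\quad\text{for }H\in\cJ.
\]
\end{lem}

\begin{proof}
We construct inductively $\zeta_{i}\in S_{i}$ such that
$\zeta_{i}|_{u=0}=z_{i}(\gamma)$,
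$\partial\zeta_{i}/\partial u_{i}\sim t^{\delta_{i}(\gamma)}$, and
$P_{i}(y(\gamma),\zeta_{1},\dots,\zeta_{i})$ is a unit of $S_{i}$. To start,
$P_{0}(y(\gamma))$ is a non-zero element of the field $S_{0}$.

Suppose $\zeta_{1},\dots,\zeta_{i-1}$ are given. By (P2), the polynomial
$Q=P_{i}(y(\gamma),\zeta_{1},\dots,\zeta_{i-1},\,\cdot\,)$ over $S_{i-1}$ has
unit leading coefficient and unit discriminant. Since $\gamma$ is split, (L)
shows that all its roots $\alpha_{1},\alpha_{2},\dots$ lie in $S_{i-1}$. Their
differences are units. Put $b_{j}=z_{i}(\gamma)-\alpha_{j}|_{u=0}$, a non-zero
element of $S_{0}$. Number the roots so that $\val b_{1}$ is maximal, that is,
equal to $\delta_{i}(\gamma)$. Define
\[
\zeta_{i}=\alpha_{1}+b_{1}(1+u_{i}).
\]
The first two requirements are clear. For the third we show that every
$\zeta_{i}-\alpha_{j}$ is a unit. This is clear for $j=1$. For $j\neq1$ let
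$s=\val b_{j}\leq\val b_{1}$. The unit $\alpha_{1}-\alpha_{j}$ restricts to
$b_{j}-b_{1}$ at $u=0$, so it lies in $t^{s}\CC\{t,u\}$ by (U). Therefore
\[
\zeta_{i}-\alpha_{j}=(\alpha_{1}-\alpha_{j})+b_{1}(1+u_{i})\in t^{s}\CC\{t,u\}.
\]
Its restriction to $u=0$ is $b_{j}$, of order exactly $s$. So
$\zeta_{i}-\alpha_{j}\sim t^{s}$, which completes the induction.

Now $(y(\gamma),\zeta)$ is an $S_{d}$-point of $\Aff^{n}$ at which $P_{d}$ is a
unit. By (P1) and (L) it lifts along $\pi$ to a point $\Gamma\in X(S_{d})$ with
$\Gamma|_{u=0}=\gamma$. For $g\in G$ the element $g(\Gamma)$ is a unit by (P1),
so $g(\Gamma)\sim t^{\val g(\gamma)}$ by (U). As $\val g(\gamma)\geq0$ and $G$
generates $A$, we get $\Gamma\in X(\CC\{t,u\})$. Finally, the matrix
$(\partial\zeta_{i}/\partial u_{j})$ is triangular, which gives its
determinant.
\end{proof}

By a \emph{curve through} $a\in X(\CC)$ we mean a morphism
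$\gamma:(T,0)\to(X_{\CC},a)$ from a smooth connected pointed complex algebraic
curve, with $\Delta(\gamma)\neq0$. A local parameter $t$ at $0$ makes it an arc.

\begin{lem}\label{lem:curves}
For each $a\in X(\CC)$ there is an integer $N\geq1$ such that every curve
$\gamma$ through $a$ satisfies
$\delta(\gamma)\geq\val J(\gamma)+\iota(\gamma)/N$.
\end{lem}

\begin{proof}
Let $Z_{0}$ be the connected component of $a$ in the fiber of $\varphi_{\CC}$
through $a$. It is a normal local complete intersection. In particular it is
generically smooth, so some $H\in\cJ$ does not vanish identically on it. On a
log resolution of $(Z_{0},\Div H)$ the relative canonical divisor is effective,
by Theorem \ref{thm:Kempf}. Take $N$ larger than all multiplicities of $H$ on
this resolution. Then $(Z_{0},\frac{1}{N}\Div H)$ is klt.

Let $\gamma$ be a curve through $a$. Adjoining a root of $t$ multiplies all
terms of the desired inequality by the same factor, so by Puiseux's theorem we
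may assume that $\gamma$ is split. Let $Z$ be a small connected Zariski
neighborhood of $(a,0)$ in $X_{\CC}\times_{\Aff^{m}}T$. It is flat over $T$,
with fibers that are normal local complete intersections. So $Z$ is a normal
local complete intersection of dimension $d+1$, and its divisor $\{t=0\}$ is an
open subset of $Z_{0}$. By adjunction for the equations $y=y(\gamma)$ in
$X_{\CC}\times T$, the sheaf $\omega_{Z}$ is generated by
\[
\eta=J^{-1}\,dt\wedge dz_{1}\wedge\dots\wedge dz_{d}.
\]
Here $J$ is not identically zero on $Z$, since $J(\gamma)\neq0$ by (P1).

By Theorem \ref{thm:IoA}, after shrinking $Z$ the pair
$(Z,\Div t+\frac{1}{N}\Div H)$ is log canonical. This says that on a log
resolution $\widetilde{Z}$ the form $\theta=\eta^{\otimes N}/(t^{N}H)$ can be
written locally as
\begin{equation}\label{eq:log}
f\cdot\Bigl(\frac{dw_{0}}{w_{0}}\wedge\dots\wedge\frac{dw_{d}}{w_{d}}\Bigr)^{\otimes N},
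\end{equation}
with $f$ regular and $w_{0},\dots,w_{d}$ local coordinates.

Take $\Gamma$ from Lemma \ref{lem:thicken}. Since $y(\Gamma)=y(\gamma)$, the
pair $(\Gamma,t)$ is a morphism $\Spec\CC\{t,u\}\to Z$. It is dominant, because
$t,z_{1}(\Gamma),\dots,z_{d}(\Gamma)$ have non-zero Jacobian. By properness it
lifts to $\widetilde{Z}$ over the discrete valuation ring $\CC\{t,u\}_{(t)}$.
Over this ring each $dw_{j}/w_{j}$ becomes an integer multiple of $dt/t$ plus a
regular form. So by \eqref{eq:log} the pullback of $\theta$ has a pole of order
at most $N$ along $t=0$. Lemma \ref{lem:thicken} gives the exact order of this
pullback, and we obtain
\[
N\bigl(\delta(\gamma)-\val J(\gamma)\bigr)-N-\val H(\gamma)\geq-N.
\]
The lemma follows, since $\val H(\gamma)\geq\iota(\gamma)$.
\end{proof}

\subsection{From complex curves to local fields}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $\alpha_{i1},\alpha_{i2},\dots$ be the roots of
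$P_{i}(y,z_{1},\dots,z_{i-1},\,\cdot\,)$ in an algebraic closure of $K(X)$, and
let $R$ be the ring they generate over $A[1/\Delta]$, for $1\leq i\leq d$. By
(P2), $R$ is integral over $A[1/\Delta]$. Each $z_{i}-\alpha_{ij}$ divides
$P_{i}$ and so is a unit of $R$. For $N\geq1$, let $W_{N}\subset R$ be the
finite set of all elements
\[
H\cdot\Bigl(\frac{J}{(z_{1}-\alpha_{1j_{1}})\cdots(z_{d}-\alpha_{dj_{d}})}\Bigr)^{N},
\]
with $H\in\cJ$ and $j_{1},\dots,j_{d}$ arbitrary. A homomorphism from $R$ to a
valued field induces a point $a$ of $X$ with $\Delta(a)\neq0$, and sends the
$\alpha_{ij}$ to the full list of roots that enter $\delta_{i}(a)$. Under any
such homomorphism, therefore,
\begin{equation}\label{eq:min}
\min_{w\in W_{N}}\val w=\iota(a)+N\bigl(\val J(a)-\delta(a)\bigr).
\end{equation}
Let $\fa_{N}$ be the kernel of the surjection $A\to A[W_{N}]/(W_{N})$.

\begin{claim}
$\sum_{N\geq1}\fa_{N}=A$.
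\end{claim}

If not, all the $\fa_{N}$ vanish at some $a\in X(\CC)$. Let $N$ be given by
Lemma \ref{lem:curves} for $a$. Since $\fa_{N}$ vanishes at $a$, this point
lifts to a complex point $a'$ of $X'=\Spec A[W_{N}]$ at which every
$w\in W_{N}$ vanishes. The ring $A[W_{N}]$ is a domain, so $\{\Delta\neq0\}$ is
dense in $X'_{\CC}$. Hence there is a morphism $(T,0)\to(X'_{\CC},a')$, from a
smooth connected pointed curve, along which $\Delta\neq0$. Its projection to
$X_{\CC}$ is a curve $\gamma$ through $a$. The homomorphism
$A[W_{N}][1/\Delta]\to\CC(T)\subset S_{0}$ extends, by integrality, to
$R\to\overline{S_{0}}$, and it gives every $w\in W_{N}$ positive valuation. By
\eqref{eq:min}, this contradicts Lemma \ref{lem:curves} for $\gamma$. The claim
is proved.

By the claim there are an integer $N$ and a finite identity
\begin{equation}\label{eq:identity}
1=\sum_{\nu}c_{\nu}\,w^{\nu}
\end{equation}
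in $R$, where $c_{\nu}\in A$ and each $w^{\nu}$ is a monomial of positive
degree in the elements of $W_{1}\cup\dots\cup W_{N}$.

In Case (1), choose $M\geq1$ such that $A_{0}=\cO_{K}[1/M][G]$ contains the
$c_{\nu}$, $y_{j}$ and $z_{i}$, and such that the $P_{i}$ and the
divisibilities in (P2) are defined over $\cO_{K}[1/M]$. We use $\Spec A_{0}$ as
the model of $X$. The subring $R_{0}\subset R$ generated by the $\alpha_{ij}$
over $A_{0}[1/\Delta]$ is integral over $A_{0}[1/\Delta]$, and contains
$W_{1},\dots,W_{N}$. So a point $a\in X(\cO_{F})$ with $\Delta(a)\neq0$ extends
to a homomorphism $R_{0}\to\overline{F}$, and \eqref{eq:min} holds for it,
whatever the characteristic of $F$. Since $\val c_{\nu}(a)\geq0$, the identity
\eqref{eq:identity} forces $\val w\leq0$ for some $w\in W_{N'}$ with
$N'\leq N$. By \eqref{eq:min}, and since $\iota(a)\geq0$,
\[
\delta(a)-\val J(a)\geq\iota(a)/N'\geq\iota(a)/N.
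\]

In Case (2), extend $a$ to $R\to\overline{F}$. The functions $\val c_{\nu}$ and
$\iota$ are bounded below on $\Omega$. So \eqref{eq:identity} gives
$\val w\leq c'$ for some $w\in W_{N'}$ with $N'\leq N$, where $c'$ depends only
on $\Omega$. Then \eqref{eq:min} gives \eqref{eq:ineq} for a suitable $c$.
\end{proof}

\section{Characterizations of the (FRS) property}

\subsection{The analytic characterization}

We begin with the volume estimate that complements Theorem \ref{thm:ineq}. Keep
the notation of Section \ref{sec:ineq}, and let $D\geq1$ bound the degrees of
the $P_{i}$.

\begin{lem}\label{lem:volume}
Let $F$ be in $\Loc_{0}$ or $\Loc_{\gg}$, let $y\in F^{m}$, and let $\Lambda$
be a coset of $\cO_{F}^{d}$ in $F^{d}$. For every integer $s$,
\[
\vol\{z\in\Lambda:\Delta(y,z)\neq0,\ \delta(y,z)>s-1\}\leq D^{d}(|s|+1)^{d}q_{F}^{-s}.
\]
\end{lem}

\begin{proof}
The set is open, by continuity of roots, and the bound is trivial for $s\leq0$.
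Let $s>0$. If $\delta>s-1$, then $\sum_{i}\max(0,\lceil\delta_{i}\rceil)\geq s$.
So there are integers $s_{i}\geq0$ with sum $s$ such that $\delta_{i}>s_{i}-1$
whenever $s_{i}>0$. There are at most $(s+1)^{d}$ such tuples; fix one.

Two elements $z_{i}\in F$ with $\val(z_{i}-\alpha)>s_{i}-1$ for the same
$\alpha\in\overline{F}$ are congruent modulo $\fm_{F}^{s_{i}}$. Thus, once
$z_{1},\dots,z_{i-1}$ are given, $z_{i}$ is confined to at most $D$ cosets of
$\fm_{F}^{s_{i}}$. This is also true when $s_{i}=0$, as $z\in\Lambda$.
Integrating over $z_{d},\dots,z_{1}$ in this order gives volume at most
$D^{d}q_{F}^{-s}$.
\end{proof}

From now on, $\varphi:X\to Y$ is a morphism of finite type $\cO_{K}$-schemes,
with $X_{K},Y_{K}$ smooth and geometrically irreducible and $\varphi_{K}$
dominant. Cover $X_{K}$ by finitely many non-empty affine open sets $U$ with
\'etale coordinates $x$, each mapped by $\varphi$ into an affine open
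$V\subseteq Y_{K}$ with \'etale coordinates $y$. We also write $y$ for
$y\circ\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Each map $y:U\to\Aff_{K}^{m}$ is (FRS), so Section \ref{sec:ineq} applies to it.
Write $\iota_{U}$ for the function called $\iota$ there. Take $N$ large enough
for Theorem \ref{thm:ineq} to hold for all the finitely many pairs $(U,I)$ with
$J_{I}\neq0$.

For $F\in\Loc_{\gg}$, the cover and the coordinates have good reduction. So
$X(\cO_{F})$ is the union of the sets $\Omega=U(\cO_{F})$, each mapped into
$\Omega'=V(\cO_{F})$. We have $x(\Omega)\subseteq\cO_{F}^{n}$, and on these sets
\[
\mu_{X}=|dx|,\qquad\mu_{Y}=|dy|,\qquad\iota=\iota_{U}.
\]
For a single $F\in\Loc_{0}$, cover $X(\cO_{F})$ by finitely many small compact
open sets $\Omega$. Each is identified with a subset of some $U(F)$, is mapped
into a similar set $\Omega'\subseteq Y(\cO_{F})$, and has $x(\Omega)$ inside a
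coset of $\cO_{F}^{n}$. The first two identities then hold up to bounded
factors, and the third up to a bounded summand.

We treat both cases together. In the first, the integer $c$ below is $0$ and
the implied constants are independent of $F$. In the second, they may depend
on $F$.

Fix $\Omega$, a minor $J=J_{I}\neq0$ and an integer $l\geq0$, and put
\[
\Sigma=\{a\in\Omega:\varphi(a)\in B,\ \iota(a)=l,\ \val J(a)=\iota_{U}(a),\ \Delta(a)\neq0\}.
\]
Proper closed subvarieties of $U_{F}$ have measure zero. So, up to a null set,
the set in the theorem is covered by the sets $\Sigma$ with $l\geq e$. By
Theorem \ref{thm:ineq}, on $\Sigma$ we have
\[
\val J\leq l+c\qquad\text{and}\qquad\delta\geq l+l/N-c.
\]
By (P1), the fibers of $\pi$ over $\{\Delta\neq0\}$ have bounded size. The
change of variables formula therefore gives
$\mu_{X}(\Sigma)\ll q_{F}^{l}\vol\pi(\Sigma)$. The $y$-coordinates of the
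points of $\pi(\Sigma)$ lie in $y(B\cap\Omega')$, which has volume
$\ll\mu_{Y}(B)$. For each such $y$, apply Lemma \ref{lem:volume} with
$s=l+\lceil l/N\rceil-c$. We get
\[
\mu_{X}(\Sigma)\ll(l+1)^{d}\,q_{F}^{-\lceil l/N\rceil}\,\mu_{Y}(B).
\]
Put $\varepsilon=1/(2N)$. Since
$\lceil l/N\rceil\geq\lceil\varepsilon l\rceil+\lfloor\varepsilon l\rfloor$ and
$q_{F}\geq2$,
\[
\sum_{l\geq e}(l+1)^{d}q_{F}^{-\lceil l/N\rceil}
\leq q_{F}^{-\lceil\varepsilon e\rceil}\sum_{l\geq0}(l+1)^{d}2^{-\lfloor\varepsilon l\rfloor},
\]
and the last series converges.
\end{proof}

\begin{cor}[{cf.\ \cite[Theorem 3.4]{AA16}}]\label{cor:continuous}
Suppose that $\varphi_{K}$ is (FRS), and let $F$ be in $\Loc_{0}$ or
$\Loc_{\gg}$. Then $\varphi_{*}\mu_{X}=f_{F}\,\mu_{Y}$ with $f_{F}$ continuous
and $f_{F}\leq C$, where $C$ is the constant of Theorem \ref{thm:B}.
\end{cor}

\begin{proof}
The set $\{\iota<e\}$ is compact and open, and $\varphi$ is a submersion on it.
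So the pushforward of $\mu_{X}|_{\{\iota<e\}}$ has a locally constant density
$f_{e}$. By Theorem \ref{thm:B},
$0\leq f_{e'}-f_{e}\leq Cq_{F}^{-\lceil\varepsilon e\rceil}$ for $e'\geq e$. As
$f_{0}=0$, the $f_{e}$ converge uniformly to a continuous function
$f_{F}\leq C$. It is the required density, because $\{\iota=\infty\}$ is null.
\end{proof}

\begin{prop}[{cf.\ \cite{AA16,Gla19}}]\label{prop:converse}
Suppose that for all but finitely many primes $\fp$ of $K$, the measure
$\varphi_{*}\mu_{X}$ over $F=K_{\fp}$ is at most a constant multiple of
$\mu_{Y}$. The constant may depend on $\fp$. Then $\varphi_{K}$ is (FRS).
\end{prop}

\begin{proof}
Work in a chart $U\to V$. Let $Z$ be the fiber over a $\overline{K}$-point, and
let $a\in Z(\overline{K})$. The point $a$, together with any finite amount of
further data, is defined over a finite extension of $K$. This extension embeds
in $F=K_{\fp}$ for infinitely many $\fp$, and $a$ is integral for almost all of
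them. For such an $F$, the hypothesis gives a compact open neighborhood
$\Omega\subseteq U(F)$ of $a$ with
\begin{equation}\label{eq:tube}
|dx|\bigl(\{b\in\Omega:y(b)\equiv y(a)\bmod\fm_{F}^{k}\}\bigr)\ll q_{F}^{-km}
\qquad(k\geq1).
\end{equation}

First let $Z'$ be a reduced irreducible component of $Z$, of codimension
$l\leq m$. Let $\rho\leq l$ be the largest rank of $d\varphi$ at a smooth point
of $Z'$, and take for $a$ a smooth point of $Z'$. Choose analytic coordinates
$(s,s')\in F^{l}\times F^{n-l}$ at $a$ with $Z'=\{s=0\}$. Then
\[
y-y(a)=L(s')s+O(|s|^{2}),
\]
where the matrices $L(s')$ are bounded and of rank at most $\rho$. For each
$s'$, the conditions $s\equiv0\bmod\fm_{F}^{k}$ and
$L(s')s\equiv0\bmod\fm_{F}^{2k}$ define a set of volume
$\gg q_{F}^{-k(l+\rho)}$. On this set $\val(y-y(a))\geq2k-O(1)$. So
\eqref{eq:tube} gives $l+\rho\geq2m$, that is, $\rho=l=m$. Thus the fibers have
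pure dimension $d$, and $\varphi_{K}$ is flat. Moreover $Z$ is a generically
smooth local complete intersection, and so is reduced.

Next let $\omega=\pm dx_{I}/J_{I}$ be the generator of $\omega_{Z}$ given by
adjunction. Let $\Omega_{1}\subseteq\Omega$ be a compact open set on which
$\varphi$ is a submersion. For large $k$, the left side of \eqref{eq:tube} with
$\Omega_{1}$ in place of $\Omega$ equals
$q_{F}^{-km}\int_{\Omega_{1}\cap Z(F)}|\omega|$, provided $\Omega$ was chosen
small. Exhausting the submersive locus by such sets, we get
\[
\int_{\Omega\cap Z^{\mathrm{sm}}(F)}|\omega|<\infty.
\]
Let $\sigma:\widetilde{Z}\to Z$ be a resolution, and suppose that
$\sigma^{*}\omega$ has a pole along some divisor. Take $a=\sigma(\tilde{a})$ for
a general $\overline{K}$-point $\tilde{a}$ of that divisor, and choose $F$ so
that $\sigma$, the divisor and $\tilde{a}$ are defined over it. Then
$|\sigma^{*}\omega|$ has infinite mass near $\tilde{a}$, because
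$\int_{\cO_{F}}|s|^{-1}|ds|=\infty$. This contradicts the last display. By
Theorem \ref{thm:Kempf}, $Z$ has rational singularities.
\end{proof}

\subsection{The number theoretic characterization}

For $y\in Y(\cO_{F}/\fm_{F}^{k})$, with reduction $\bar{y}\in Y(k_{F})$, put
\[
g_{F}(y)=q_{F}^{-kd}\,\#\varphi^{-1}(y).
\]
As in \cite{CGH23}, define $h_{F}(y)$ in the same way, counting only the points
whose reduction lies in the non-smooth locus of $\varphi$. Let $C_{\bar{y}}$ be
the number $C_{Z}$ of Theorem \ref{thm:LW} for the fiber $Z$ over $\bar{y}$.

For $F\in\Loc_{\gg}$ both $X$ and $Y$ are smooth over $\cO_{F}$. With
$B=r_{k}^{-1}(y)$, Lemma \ref{lem:measure}(1) then gives
\begin{equation}\label{eq:gh}
g_{F}(y)=\frac{\mu_{X}(\varphi^{-1}(B))}{\mu_{Y}(B)},\qquad
h_{F}(y)=\frac{\mu_{X}(\varphi^{-1}(B)\cap\{\iota\geq1\})}{\mu_{Y}(B)}.
\end{equation}
In particular, for such $F$, a bound $g_{F}\leq C$ for all $k$ and $y$ is
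equivalent to $\varphi_{*}\mu_{X}\leq C\mu_{Y}$.

\begin{thm}[{\cite[Theorem 4.7]{CGH23}}]\label{thm:general}
Let $X$ and $Y$ be $\cO_{K}$-schemes of finite type whose generic fibers are
smooth and geometrically irreducible, and let $\varphi:X\to Y$ be dominant. The
conditions below are equivalent. All implied constants are uniform in
$F\in\Loc_{\gg}$, in $k\geq1$ and in the point of $Y$.
\begin{enumerate}
\item $\varphi_{K}$ is (FRS).
\item $h_{F}(y)=O(q_{F}^{-1})$ for $y\in Y(\cO_{F}/\fm_{F}^{k})$.
\item $g_{F}(y)=g_{F}(\bar{y})+O(q_{F}^{-1})$ for $y\in Y(\cO_{F}/\fm_{F}^{k})$.
\item $g_{F}(y)=C_{\bar{y}}+O(q_{F}^{-1/2})$ for $y\in Y(\cO_{F}/\fm_{F}^{k})$.
\item $\varphi_{*}\mu_{X}$ has a continuous density $f_{F}$ relative to
$\mu_{Y}$, and $f_{F}(y)=C_{r_{1}(y)}+O(q_{F}^{-1/2})$ for $y\in Y(\cO_{F})$.
\end{enumerate}
\end{thm}

We first derive Theorem \ref{thm:A}, for which the small primes must be
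included.

\begin{proof}[Proof of Theorem \ref{thm:A}]
\textbf{Implication $(1)\Rightarrow(4)$:} apply Corollary
\ref{cor:continuous}. One constant serves all large primes, and each of the
finitely many others has its own.

\textbf{Implication $(4)\Rightarrow(2)$:} for large $p$ use \eqref{eq:gh}. Fix
one of the remaining primes. Take $c$ from Lemma \ref{lem:measure}(2) for $X$,
let $k$ be large, and let $y\in Y(\ZZ/p^{k+c}\ZZ)$. The set $B$ of points of
$Y(\ZZ_{p})$ congruent to $y$ modulo $p^{k}$ has mass at most $p^{-km}$.
Reduction modulo $p^{k}$ maps $\varphi^{-1}(y)$ into $r_{k}(\varphi^{-1}(B))$,
with fibers of size bounded independently of $k$ and $y$. Hence
\[
\#\varphi^{-1}(y)\ll p^{kn}\mu_{X}(\varphi^{-1}(B))\leq C_{3}\,p^{kd}.
\]
The small values of $k$ contribute only finitely many counts.

\textbf{Implication $(2)\Rightarrow(1)$:} use \eqref{eq:gh} and Proposition
\ref{prop:converse}.

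\textbf{Equivalence $(1)\Leftrightarrow(3)$:} given (1), Condition (3) follows
from Theorem \ref{thm:general} for large primes, and from (2) for the finitely
many others. Conversely, (3) bounds $g_{\QQ_{p}}$ for each fixed $p$, since
$Y(\mathbb{F}_{p})$ is finite. So \eqref{eq:gh} and Proposition
\ref{prop:converse} give (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\textbf{Implication $(1)\Rightarrow(2)$:} by \eqref{eq:gh}, this follows from
Theorem \ref{thm:B} with $e=1$.

\textbf{Implication $(2)\Rightarrow(3)$:} by Hensel's lemma, a point of
$\varphi^{-1}(\bar{y})$ at which $\varphi$ is smooth has exactly
$q_{F}^{(k-1)d}$ lifts to $\varphi^{-1}(y)$. Hence
$g_{F}(y)-g_{F}(\bar{y})=h_{F}(y)-h_{F}(\bar{y})$.

\textbf{Each of $(3)$, $(4)$, $(5)$ implies $(1)$:} fix $F\in\Loc_{\gg}$. Since
$Y(k_{F})$ is finite, each of these conditions bounds $g_{F}$ or $f_{F}$. So
$\varphi_{*}\mu_{X}$ is at most a multiple of $\mu_{Y}$, and Proposition
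\ref{prop:converse} applies.

\textbf{Condition $(1)$ implies $(4)$ and $(5)$:} after inverting an integer,
$\varphi$ is flat of relative dimension $d$. Theorem \ref{thm:LW} then gives
$g_{F}(\bar{y})=C_{\bar{y}}+O(q_{F}^{-1/2})$. Together with (3), which follows
from (1), this proves (4). By Corollary \ref{cor:continuous} the density
$f_{F}$ is continuous, so $f_{F}(y)=\lim_{k\to\infty}g_{F}(r_{k}(y))$ by
\eqref{eq:gh}. Passing to the limit in (4) proves (5).
\end{proof}

\end{document}
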